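# A flow-box proof of the splitting theorem for complex Dirac structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aguero and Rubio proved that a complex Dirac structure of constant real index and order is locally, up to a real $B$-field, the product of a presymplectic leaf and a transversal of CR type. We give a short proof that uses only linear algebra, the flow-box theorem and integration in one variable. The same argument gives a necessary and sufficient condition for splitting, with no rank assumption on the complex Dirac structure.

## 1. Introduction

### Definitions

The bundle $\mathbb TM=TM\oplus T^*M$ and its complexification $\mathbb T_{\mathbb C}M$ carry the projection $\operatorname{pr}(X+\xi)=X$, and the pairing and bracket
$$\langle X+\xi,Y+\eta\rangle=\tfrac12\big(\xi(Y)+\eta(X)\big),\qquad [X+\xi,Y+\eta]=[X,Y]+\mathcal L_X\eta-d\xi(Y,\cdot).$$
A *complex Dirac structure* is an isotropic subbundle $L\subset\mathbb T_{\mathbb C}M$ of complex rank $\dim M$ whose sections are closed under the bracket.

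For a closed complex two-form $\Omega$, the map $e^\Omega(X+\xi)=X+\xi+\Omega(X,\cdot)$ preserves the pairing and the bracket. A closed real two-form $\omega$ on a manifold $W$ thus gives the complex Dirac structure $L_{i\omega}=e^{i\omega}(T_{\mathbb C}W)$. For a submanifold $\iota:N\hookrightarrow M$, we write
$$L_N=\iota^!L=\{X+\xi|_{TN}\;:\;X+\xi\in L,\ X\in T_{\mathbb C}N\}.$$

At each point, $L$ determines the real vector spaces
$$K=L\cap\mathbb TM,\qquad \Delta=(\operatorname{pr}L)\cap TM,\qquad D=\operatorname{Im}(\operatorname{pr}L),$$
where $\operatorname{Im}$ always means imaginary part. The *real index*, *order* and *type* of $L$ are
$$r=\dim K,\qquad s=\operatorname{codim}D,\qquad k=\tfrac12(\dim D-\dim\Delta).$$
A point is of *CR type* if $r=s$ there and $k$ has its maximal value $\frac12(\dim M-r)$.

By isotropy, $\omega_\Delta(X,Y)=\operatorname{Im}\xi(Y)$, for $X,Y\in\Delta$ and $X+\xi\in L$, is a well-defined two-form on $\Delta$. Put
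$$\widehat L=\{X+\alpha\in\mathbb TM\;:\;X\in\Delta,\ \alpha|_\Delta=\omega_\Delta(X,\cdot)\}.$$
When the order is constant, $\widehat L$ is a real Dirac structure ([AR, Theorem 5.1], reproved in §5). Its *presymplectic leaves* are the maximal connected integral manifolds of $\Delta$, with the form $\omega_\Delta$.

### The theorem

**Theorem A** (Aguero–Rubio [AR, Theorem 7.1]). *Let $L$ be a complex Dirac structure on $M$ with constant real index $r$ and constant order $s$. Let $m$ be a point of type $k$, let $(S,\omega)$ be the presymplectic leaf through $m$, and let $N$ be a submanifold through $m$ with $T_mN\oplus T_mS=T_mM$.*

*Then there are neighbourhoods $V\subset N$, $W\subset S$ and $U\subset M$ of $m$, a diffeomorphism $V\times W\cong U$ restricting to the inclusions on $V\times\{m\}$ and $\{m\}\times W$, and a closed real two-form $B$, such that*
$$L|_U\cong e^B(L_V\times L_{i\omega}).$$
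*The kernel of $\omega$ on $W$ has dimension $r-s$, and $\dim V=2k+s$. The factor $L_V$ is a complex Dirac structure of constant real index $s$ and order $s$, of CR type at $m$. Finally, $\widehat{L_V}$ is the graph of a Poisson bivector vanishing at $m$.*

### Previous work

The model for this result is Weinstein's splitting theorem for Poisson manifolds [W]. Abouzaid and Boyarchenko [AB] used Weinstein's theorem to prove the case $r=s=0$, that of generalized complex structures. Blohmann [Bl] proved a splitting theorem for real Dirac structures. Bursztyn, Lima and Meinrenken [BLM] treated all these cases with Euler-like vector fields. Aguero's later normal forms for complex Lie algebroids [A1] and complex Poisson bivectors [A2] also use that technique.

The only earlier proof of Theorem A that I know is the one in [AR]. It has five steps:

1. Prove that $\widehat L$ is Dirac, integrate its null distribution, and obtain a Poisson structure on the local leaf space by Courant's reduction theorem [C].
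2. Apply Weinstein's theorem on the leaf space and lift the resulting chart to $M$.
3. Construct a section of $L$ that vanishes on $N$, has a prescribed imaginary part, and projects to the Euler vector field of the chart.
4. Integrate this section to automorphisms of $\mathbb T_{\mathbb C}M$ and take the limit at infinite time, following [BLM].
5. Identify the transverse factor using results of Dufour and Wade [DW].

### What is new

We replace these steps by one flow-box lemma, applied once for each dimension of the leaf. We use no splitting theorem, Darboux or Frobenius theorem, reduction, Moser argument or limit. Even the fact that $\widehat L$ is Dirac is used only to prove the last sentence of Theorem A.

The main difficulty is that $B$ must be *real*, whereas flowing along sections of $L$ produces complex two-forms. Two observations deal with it.

- If a section of $L$ has imaginary part $df$, the two-form that straightens it has imaginary part exactly $dt\wedge df$, where $t$ is the flow time.
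- A section with imaginary part $dg$ becomes *real* on the hypersurface $g=0$. Straightening it there creates no further imaginary term.

For real Dirac structures, the flow-box lemma is due to Blohmann [Bl, §3.2], and our proof of it follows his. Removing one conjugate pair of variables at a time is the classical scheme of [W]. Sections with exact imaginary part appear in [AB]. The contribution here is the two observations above, the resulting proof of Theorem A, and the criterion in Theorem B (§6).

## 2. Three facts from linear algebra

In an expression such as $X+\beta+i\alpha$, the vector $X$ and the covectors $\beta,\alpha$ are always real.

**(F1)** *If $X+\beta+i\alpha$ and $X'+\beta'+i\alpha'$ lie in the same fibre of $L$, then $\alpha(X')=-\alpha'(X)$.*

Indeed, the imaginary part of their pairing vanishes.

**(F2)** *The real-linear map $\operatorname{Im}:L\to\mathbb TM$ has kernel $K$ and image $K^\perp$. Moreover,*
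$$s=\dim(K\cap T^*M),\qquad r-s=\dim\operatorname{pr}K,\qquad \operatorname{pr}K\subset\Delta.$$
*Where $r=s$, the image of $\operatorname{Im}$ contains $T^*M$.*

The kernel is $K$ by definition. The image lies in $K^\perp$ by isotropy, and equals it because $L$ and $\mathbb TM$ have the same real rank. Hence $D=\operatorname{pr}K^\perp$. A real covector therefore annihilates $D$ exactly when it lies in $K^{\perp\perp}=K$, which gives the formulas for $s$ and $r-s$. The inclusion $\operatorname{pr}K\subset\Delta$ is immediate. If $r=s$, then $K\subset T^*M$, so $T^*M\subset K^\perp$.

**(F3)** *For real $B$, the map $e^B$ does not change $r$, $s$, $\operatorname{pr}K$, $\Delta$ or $\omega_\Delta$. In a product, $r$ and $s$ add, and the other three are direct sums. For $L_{i\omega}$ on $W$,*
$$r=\dim\ker\omega,\qquad s=0,\qquad \operatorname{pr}K=\ker\omega,\qquad(\Delta,\omega_\Delta)=(TW,\omega).$$

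This follows from the definitions, since $e^B$ changes neither the vector part nor the imaginary part of an element.

## 3. Splitting off a line or a plane

We work near $m$ and shrink neighbourhoods and submanifolds without comment. Forms on a factor of a product are identified with their pullbacks. No rank assumption is made in this section.

A *Hamiltonian section* for a real function $f$ is a local section of $L$ of the form $X+\beta+i\,df$. Real sections are the case $f=0$.

Let $P$ be a submanifold through $m$. We say that $L$ **splits along $P$** if $L_P$ is a complex Dirac structure and there is a local identification $M=P\times W$, restricting to the identity on $P=P\times\{0\}$, in which
$$L=e^B(L_P\times L_{i\omega_0}).$$
Here $W$ is an open box around $0$ in some $\mathbb R^d$, the form $B$ is closed and real, and $\omega_0$ is a real two-form with constant coefficients.

Splittings compose: if $L$ splits along $P$, and $L_P$ splits along $N\subset P$, then $L$ splits along $N$. Indeed, $(L_P)_N=L_N$, and one adds the two forms $B$ and the two forms $\omega_0$.

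**Lemma 1.** *Let $X+\beta+i\,df$ be a Hamiltonian section, and let $H$ be a hypersurface through $m$ with $X_m\notin T_mH$. Use the flow of $X$ to write $M=H\times I$ locally, with $I$ an interval, $H=\{t=0\}$ and $X=\partial_t$. Then $f$ is independent of $t$, $L_H$ is a complex Dirac structure, and*
$$L=e^{B+i\,dt\wedge df}(L_H\times T_{\mathbb C}I)\tag{1}$$
*for a closed real two-form $B$. In particular, if the section is real, then $L$ splits along $H$.*

*Proof.* Put $\xi=\beta+i\,df$. Isotropy gives $\xi(\partial_t)=0$. So $\partial_tf=0$, and $\xi$ is a family $\xi_t$ of one-forms on $H$. Define a one-form on $H\times I$ by
$$\theta=\int_0^t\xi_\tau\,d\tau.$$
Then $d\theta(\partial_t,\cdot)=\xi$, so the complex Dirac structure $L'=e^{-d\theta}L$ contains $\partial_t$. Also $\operatorname{Im}\theta=t\,df$, so
$$d\theta=B+i\,dt\wedge df,\qquad B=d\operatorname{Re}\theta.$$
It remains to show that $L_H$ is a complex Dirac structure and that $L'=L_H\times T_{\mathbb C}I$.

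Elements of $L'$ are orthogonal to $\partial_t$, so they have no $dt$-component. Thus $L'=F\oplus\mathbb C\partial_t$, where $F$ is the subbundle of elements with no $\partial_t$-component. We view $F$ as a family $F_t$ of isotropic subbundles of $\mathbb T_{\mathbb C}H$ of rank $\dim H$.

If $\sigma$ is a section of $F$, then so is $[\partial_t,\sigma]=\partial\sigma/\partial t$. Hence the wedge product $w$ of a local frame of $F$ satisfies $\partial w/\partial t=aw$ for some function $a$. The line spanned by $w$ is therefore independent of $t$, and so $F_t=F_0$.

Thus $L'=F_0\times T_{\mathbb C}I$. The bundle $F_0$ is involutive, because its sections are $t$-independent sections of $L'$, with the same brackets. Finally, $\theta$ vanishes along $H$, so $d\theta$ pulls back to zero on $H$. This gives $L_H=L'_H=F_0$. ∎

**Lemma 2.** *Let $X+\beta+i\,df$ and $Y+\gamma+i\,dg$ be Hamiltonian sections with $f(m)=g(m)=0$ and $(Xg)(m)\ne0$. Then $P=\{f=g=0\}$ is a submanifold of codimension two near $m$, and $L$ splits along $P$.*

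*Proof.* Lemma 1, applied to the first section and $H=\{g=0\}$, gives (1).

By (F1), $Yg=0$ and $Yf=-Xg\neq0$ near $m$. So $Y$ is tangent to $H$. Since $dg|_{TH}=0$,
$$\frac{1}{Yf}\,\big(Y+\gamma|_{TH}\big)$$
is a real section of $L_H$. Its vector part $Z$ satisfies $Zf=1$. Hence $P$ is a hypersurface in $H$ transverse to $Z$, and the flow time $u$ of $Z$ from $P$ equals $f|_H$.

Applied to this real section, Lemma 1 shows that $L_P$ is a complex Dirac structure and that
$$H=P\times J,\qquad L_H=e^{B'}(L_P\times T_{\mathbb C}J),$$
with $B'$ closed and real. As $f$ is independent of $t$, we have $f=u$ on all of $P\times J\times I$. Substituting in (1),
$$L=e^{B+B'}e^{i\,dt\wedge du}\big(L_P\times T_{\mathbb C}(J\times I)\big)=e^{B+B'}\big(L_P\times L_{i\,dt\wedge du}\big).\qquad∎$$

## 4. Proof of Theorem A

A superscript $P$, as in $\Delta^P$, refers to the structure $L_P$.

**Claim.** *If $r$ and $s$ are constant and $T_mN\oplus\Delta_m=T_mM$, then $L$ splits along $N$.*

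*Proof.* We use induction on the codimension of $N$, codimension zero being trivial. In positive codimension, it suffices to split $L$ along some $P\supset N$ with $\dim P<\dim M$. Indeed, by (F3), $L_P$ then has constant real index and order. Also $\Delta_m=\Delta^P_m\oplus T_0W$, so $T_mN\oplus\Delta^P_m=T_mP$. By induction $L_P$ splits along $N$, and splittings compose.

Since $r$ is constant, the bundle map $\operatorname{Im}:L\to\mathbb TM$ has constant rank. So its kernel $K$ is a subbundle, and smooth sections of its image lift to smooth sections of $L$.

*Case $r>s$.* By (F2), $\operatorname{pr}K_m\neq0$, so $L$ has a real section $X+\beta$ with $X_m\ne0$. As $X_m\in\Delta_m$, this vector is not tangent to $N$. Choose a hypersurface $P\supset N$ transverse to it and apply Lemma 1.

*Case $r=s$.* By (F2), the image of $\operatorname{Im}$ contains $T^*M$, so every real function has a Hamiltonian section. Choose $f$ vanishing on $N$ with $df_m\ne0$, and a section $X+\beta+i\,df$. Since $df_m$ annihilates $T_mN$, it does not annihilate $\Delta_m$. Then (F1) forces $X_m\ne0$. As $X_m\in\Delta_m$, it is not tangent to $N$, so there is a function $g$ vanishing on $N$ with $(Xg)(m)\neq0$. Take a Hamiltonian section for $g$ and apply Lemma 2. ∎

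Since $T_mS=\Delta_m$, the Claim gives
$$L|_U=e^B(L_V\times L_{i\omega_0})\quad\text{on }U=V\times W,$$
with $V$ a neighbourhood of $m$ in $N$. We read off the properties of the factors from (F3).

*The transversal.* The structure $L_V$ has constant order $s$ and constant real index $r-\dim\ker\omega_0$. Moreover, $\Delta^V_m\subset T_mN\cap\Delta_m=0$. By (F2), its real index and order agree at $m$, and hence everywhere. Thus its real index is $s$, and $\dim\ker\omega_0=r-s$. Its type at $m$ is $\frac12(\dim V-s)$, so $m$ is of CR type. Also $\dim V=\dim M-\dim\Delta_m=2k+s$.

*The leaf.* Since $\Delta^V_m=0$, we have $(\Delta,\omega_\Delta)=(TW,\omega_0)$ along $\{m\}\times W$. So $\{m\}\times W$ is a connected integral manifold of $\Delta$ through $m$. It is therefore a neighbourhood of $m$ in $S$, and on it $\omega=\omega_0$.

This proves all of Theorem A except its last sentence, which we prove next.

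## 5. The underlying real Dirac structure

To keep the paper self-contained, we include a condensed form of the argument for [AR, Theorem 5.1].

**Proposition 3.** *If $L$ has constant order $s$, then $\widehat L$ is a real Dirac structure.*

*Proof.* Let $A=\{X+\beta+i\alpha\in L\}$ be the kernel of $\operatorname{Im}\circ\operatorname{pr}:L\to TM$. This map has image $D$, so $A$ is a real subbundle of rank $\dim M+s$. Define
$$h:A\to\mathbb TM,\qquad h(X+\beta+i\alpha)=X+\alpha.$$
Its kernel $K\cap T^*M$ has dimension $s$, so $h(A)$ is a subbundle of rank $\dim M$. It is contained in $\widehat L$, which has the same dimension, so $h(A)=\widehat L$. It is isotropic by (F1). The formula for the bracket shows that sections of $A$ are closed under the bracket and that $h$ preserves brackets. Since sections of $\widehat L$ lift to $A$, the bundle $\widehat L$ is involutive. ∎

Apply this to $L_V$, whose real index equals its order. By (F2), every real covector $\alpha$ occurs in an element $X+\beta+i\alpha$ of $L_V$. So the Dirac structure $\widehat{L_V}$ projects isomorphically onto $T^*V$, which means that it is the graph of a Poisson bivector. The range of this bivector at $m$ is $\Delta^V_m=0$. This completes the proof of Theorem A. ∎

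## 6. A criterion for splitting

This section is not needed for Theorem A. In §4, the rank assumptions served only to supply Hamiltonian sections. Asking for those sections directly gives an exact criterion.

**Theorem B.** *Let $L$ be any complex Dirac structure, and let $N$ be a submanifold through $m$ with $T_mN\oplus\Delta_m=T_mM$. Then $L$ splits along $N$ if and only if:*

**(a)** *every vector in $\operatorname{pr}K_m$ equals $X_m$ for some real local section $X+\beta$ of $L$; and*

**(b)** *every vector in $\Delta_m$ equals $X_m$ for some Hamiltonian section $X+\beta+i\,df$ with $f|_N=0$.*

*Proof.* A real $B$-field takes Hamiltonian sections to Hamiltonian sections with the same $X$ and $f$. So it does not affect (a) or (b).

*Necessity.* We may assume $L=L_N\times L_{i\omega_0}$. Since $\Delta^N_m\subset T_mN\cap\Delta_m=0$, we have $\Delta_m=T_0W$ and $\operatorname{pr}K_m=\ker\omega_0$. For a constant vector $v$ on $W$, the section $v+i\,\omega_0(v,\cdot)$ is Hamiltonian for $f(x,w)=\omega_0(v,w)$, which vanishes on $N$. This section is real when $v\in\ker\omega_0$.

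*Sufficiency.* Suppose first that $L=L_P\times L_{i\omega_0}$ with $N\subset P$. Given a Hamiltonian section for $f$, restrict it to $P\times\{0\}$ and take its $\mathbb T_{\mathbb C}P$-component. The result is a Hamiltonian section of $L_P$ for $f|_P$, with the same vector $X_m$ whenever $X_m\in T_mP$. Since $\operatorname{pr}K^P_m\subset\operatorname{pr}K_m$ and $\Delta^P_m\subset\Delta_m$, conditions (a) and (b) pass to $L_P$.

As in §4, it now suffices to split $L$ along some $P\supset N$ of positive codimension whenever $\Delta_m\ne0$.

If $\operatorname{pr}K_m\ne0$, use (a) and Lemma 1, as in the case $r>s$.

If $\operatorname{pr}K_m=0$, use (b) to choose $X+\beta+i\,df$ with $X_m\ne0$ and $f|_N=0$. Then $df_m\ne0$, since $X_m\notin\operatorname{pr}K_m$. So $df_m$ does not annihilate $\Delta_m$. By (b) again, there is a section $Y+\gamma+i\,dg$ with $g|_N=0$ and $(Yf)(m)\ne0$. By (F1), $(Xg)(m)\ne0$, and Lemma 2 applies. ∎

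Theorem B also covers two classical cases in which the order is usually not constant.

*Real Dirac structures.* Let $L$ be the complexification of a real Dirac structure $R$. Then $K=R$ and $\operatorname{pr}K=\Delta$, so (a) and (b) hold with $f=0$, and $\omega_0=0$. We obtain $R=e^B(R_N\times TW)$, the splitting theorem for real Dirac structures along a transversal complementary to the leaf (compare [Bl, BLM]).

*Poisson structures.* For a Poisson bivector $\pi$, let $L=\{\pi^\sharp\xi+i\xi:\xi\in T^*_{\mathbb C}M\}$. Then $\operatorname{pr}K=0$, and $\widehat L$ is the graph of $\pi$. The sections $\pi^\sharp df+i\,df$ give (b), because the annihilator of $T_mN$ is complementary to $\ker\pi^\sharp_m$. Passing from the splitting of $L$ to $\widehat L$ removes $B$ and gives Weinstein's theorem [W].
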